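\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wU}{\widetilde U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Transmission eigenvalues at high contrast]{Non-real transmission eigenvalues\\ in the high contrast limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
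We study the interior transmission problem with a constant refractive index $n$ on a bounded open set $D$. Pieronek and Kleefeld proved for the disc, and conjectured for simply connected $D$, that as $n\to\infty$ the non-real eigenvalue trajectories correspond one-to-one to the Dirichlet eigenvalues of $D$. We treat the problem as a coupling in a Krein space and compare it with the self-adjoint coupling obtained by reversing the sign of $n$. For every $D$, each Dirichlet eigenvalue of multiplicity $m$ attracts $m$ conjugate pairs of trajectories, which carry all non-real eigenvalues near it. They are non-real, as conjectured, for every star-shaped set and for generic smooth domains. In the generic case we also find their asymptotics. For spherical shells the conjecture is false.
\end{abstract}

\subjclass[2020]{Primary 35P25, 47B50; Secondary 35P20, 47A56}
\keywords{Transmission eigenvalue, Krein space, coupling of operators, Stieltjes function, semiclassical measure, billiard}

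\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded open set and let $n>1$ be a constant. A number $\lambda\in\C\setminus\{0\}$ is a \emph{transmission eigenvalue} if there is a nonzero pair $u,v\in L^2(D)$ with
\begin{equation}\label{eq:ITP}
\Delta u+n\lambda u=0,\qquad \Delta v+\lambda v=0,\qquad u-v\in H^2_0(D).
\end{equation}
For smooth $D$ the last condition says that $u$ and $v$ have the same Cauchy data. Thus \eqref{eq:ITP} couples two Laplacians along $\partial D$. The coupling is symmetric with respect to the indefinite inner product
\begin{equation}\label{eq:ip}
[(u,v),(u',v')]=\int_D v\,\overline{v'}\,dx-n\int_D u\,\overline{u'}\,dx ,
\end{equation}
and its non-real eigenvalues come in conjugate pairs.

Fix an eigenvalue $\lambda_0$ of the Dirichlet Laplacian on $D$, with eigenspace $\cE$ and multiplicity $m$. Let $\cO$ be an open disc centred at $\lambda_0$ whose closure lies in the open right half-plane and contains no other Dirichlet eigenvalue. This paper concerns two properties of \eqref{eq:ITP}.
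\begin{enumerate}
\item[(Co)] \emph{Correspondence.} There are $N>1$ and continuous curves of transmission eigenvalues $\lambda_1(n),\dots,\lambda_m(n)\in\cO\cap\overline{\C_+}$, $n>N$, which tend to $\lambda_0$ as $n\to\infty$. For each $n>N$ the non-real numbers among them are exactly the transmission eigenvalues in $\cO\cap\C_+$, repeated according to algebraic multiplicity.
\item[(Nr)] \emph{Non-reality.} For almost every sufficiently large $n$ none of the numbers $\lambda_1(n),\dots,\lambda_m(n)$ is real.
\end{enumerate}

Problem \eqref{eq:ITP} comes from inverse scattering theory \cite{Ki}; see \cite{CV} for a recent survey. Real eigenvalues for general $D$ were found by P\"aiv\"arinta and Sylvester \cite{PS} and by Cakoni, Gintides and Haddar \cite{CGH}. Lakshtanov and Vainberg \cite{LV} counted them with signs related to \eqref{eq:ip}. Non-real eigenvalues were found by Leung and Colton \cite{LC} for spherically stratified media.

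Pieronek and Kleefeld \cite{PK} followed the non-real eigenvalues as functions of $n$. They call a continuous trajectory complex-valued if it is non-real for almost every $n$. Using Bessel functions, they proved for the disc that each Dirichlet eigenvalue, counted with multiplicity, is the limit of exactly one conjugate pair of such trajectories. In our terms, (Co) and (Nr) hold. For $C^{1,1}$ domains they showed that non-real eigenvalues can accumulate, as $n\to\infty$, only at Dirichlet eigenvalues. On numerical evidence they conjectured that the result for the disc extends to simply connected scatterers in two and three dimensions. Bifurcations of the trajectories were studied later in \cite{PBPK}. To our knowledge the conjecture has not been verified for any domain without radial symmetry.

Our first result needs no regularity of the boundary.

\begin{ThA}
Let $D$ be a bounded open set and let $\lambda_0$ be a Dirichlet eigenvalue of $D$.
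\begin{enumerate}
\item[(a)] Property {\rm(Co)} holds, and
\[
\int_N^\infty\sum_{j=1}^m\im\lambda_j(n)\,dn=\infty .
\]
For $n$ outside a discrete set the non-real $\lambda_j(n)$ are semisimple.
\item[(b)] If $D$ is star-shaped, then {\rm(Nr)} holds, and the exceptional values of $n$ form a discrete set.
\item[(c)] If $D$ is a spherical shell and $\lambda_0$ has a non-radial eigenfunction, then {\rm(Nr)} fails.
\end{enumerate}
\end{ThA}

A spherical shell in $\R^3$ is simply connected, so by (c) this hypothesis does not suffice for the conjecture. By (b) the conjecture is true for all convex bodies, polygons and polyhedra among them.

The method comes from the work of \'Curgus, Derkach and Trunk \cite{CDT} on indefinite Sturm--Liouville operators. They write an operator in a Krein space as a coupling of two Hilbert space operators. They control the integrals attached to it by means of auxiliary couplings of the same operators, with signs changed so that the result is self-adjoint in a Hilbert space \cite[Lemmas~3.3 and~3.4]{CDT}. In \eqref{eq:ITP} such a change of sign is the passage to negative $n$, which makes \eqref{eq:ip} definite. We join the two couplings through the upper half-plane of the parameter $n$. The curves in (Co) turn out to be the analytic continuation of eigenvalues of the self-adjoint coupling, and these eigenvalues determine the Stieltjes transform of $\sum_j\im\lambda_j$, up to a small error. The idea of sorting real eigenvalues by the side to which they move under a dissipative perturbation is due to M.\,G.~Krein; see \cite[Chapter~III]{YS}.

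Section~\ref{sec:prel} contains the facts on operator functions and the Green identities that we need. In Section~\ref{sec:gen} we construct the trajectories and prove Theorem~A(a). Section~\ref{sec:nr} deals with (Nr). Parts (b) and (c) of Theorem~A are Theorem~\ref{thm:star} and Example~\ref{ex:shell}.

For smooth domains (Nr) is related to the billiard flow. Let $G$ be the set of all $x\in\partial D$ such that the billiard trajectory leaving $x$ along the inner normal meets $\partial D$ only transversally, does so finitely often in bounded time, and never again meets it at a right angle. Let $\gamma_1,\dots,\gamma_m>0$ be the eigenvalues of the form $\int_{\partial D}|\partial_\nu v|^2dS$ on $\cE\subset L^2(D)$. Theorems~\ref{thm:mean} and~\ref{thm:rays} and Proposition~\ref{prop:generic} give the following result.

\begin{ThB}
Let $D$ be a bounded connected open set with $C^\infty$ boundary.
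\begin{enumerate}
\item[(i)] We have $\lambda_j(n)=\lambda_0+O(n^{-1/2})$ and
\[
\int_N^X\sum_{j=1}^m\im\lambda_j(n)\,dn\sim 2\,(\gamma_1+\dots+\gamma_m)\sqrt{X/\lambda_0}\quad\text{as}\quad X\to\infty .
\]
\item[(ii)] If $G$ has positive surface measure, then there is $c>0$ such that $\im\lambda_j(n)\ge c\,n^{-1/2}$ for all $j$ and all large $n$. In particular {\rm(Nr)} holds.
\item[(iii)] If $G$ has full measure, then, after relabelling,
\begin{equation}\label{eq:golden}
\lambda_j(n)=\lambda_0+\frac{i\gamma_j}{\sqrt{n\lambda_0}}+o(n^{-1/2})\quad\text{as}\quad n\to\infty .
\end{equation}
This is the case for a residual set of domains in the $C^\infty$ topology.
\end{enumerate}
\end{ThB}

Two points are left open. We do not decide (Nr) for all sets outside the scope of Theorems~A(b) and~B(ii); in particular, we know no simply connected planar set for which it fails. Also, our results describe the spectrum in bounded regions, and they do not exclude trajectories which tend to infinity with $n$.

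\subsection{Notation}
The open upper half-plane is $\C_+$. The norm and the inner product of $L^2(D)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$; those of $L^2(\partial D)$ carry the subscript $\partial$. The outer unit normal is $\nu$. The Dirichlet eigenvalues of $D$ are $\delta_1\le\delta_2\le\cdots$. A subset of an open set or of an interval is called discrete if it has no accumulation point there.

\section{Preliminaries}\label{sec:prel}

\subsection{Holomorphic operator functions}
Let $T(z,n)$ be a holomorphic family of operators in a Hilbert space, $(z,n)\in\C^2$, such that $T(z,n)-I$ is compact and $T(0,n)=I$. The eigenvalues of $T(\cdot,n)$ are the points $z$ with $\ker T(z,n)\ne\{0\}$. We use the following standard facts; see \cite{GS} and \cite[Chapter~II, \S\S1.1, 5.2]{Ka}.
\begin{enumerate}
\item[(F1)] The eigenvalues are isolated and have finite algebraic multiplicity. An eigenvalue is semisimple, meaning that its multiplicity equals $\dim\ker T(z,n)$, if and only if it is a simple pole of $T(\cdot,n)^{-1}$. This is so if $T(z,n)$ is self-adjoint and the form of $\partial_zT(z,n)$ is definite on its kernel.
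\item[(F2)] If a closed contour contains no eigenvalue of $T(\cdot,n_0)$, then for $n$ near $n_0$ the eigenvalues inside it are, with multiplicity, the roots of a monic polynomial whose coefficients are holomorphic in $n$.
\item[(F3)] For such a polynomial on a connected open set, the number of distinct roots is constant off a discrete set, and off this set the distinct roots are locally holomorphic. A continuous family of unordered $m$-tuples on a real interval can be enumerated by $m$ continuous functions.
\end{enumerate}

\subsection{The coupling and its Green identities}
We use the fourth order form of \eqref{eq:ITP}; see \cite{RS,PS}. Give $H^2_0(D)$ the norm $\|\Delta w\|$ and let $L(\lambda,n)$ be the operator in this space with the quadratic form
\[
\mathfrak l_{\lambda,n}[w]=\|\Delta w\|^2-(1+n)\lambda\|\nabla w\|^2+n\lambda^2\|w\|^2 .
\]
Since $D$ is bounded, (F1)--(F3) apply to $L$. We allow all $n\in\C\setminus\{1\}$ and always write $\mu=n\lambda$. The equation $L(\lambda,n)w=0$ means $(\Delta+\lambda)(\Delta+\mu)w=0$. For $\lambda\neq0$ the formulas
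\[
w=u-v,\qquad u=\frac{(\Delta+\lambda)w}{\lambda-\mu},\qquad v=\frac{(\Delta+\mu)w}{\lambda-\mu}
\]
identify its solutions with those of \eqref{eq:ITP}. Multiplicities refer to $L(\cdot,n)$. Taking the Fourier transform of the extension by zero, we see that
\begin{equation}\label{eq:noH2}
w\in H^2_0(D),\quad z\in\C,\quad(\Delta+z)w=0\quad\Longrightarrow\quad w=0 .
\end{equation}
Hence both components of an eigenpair $(u,v)$ are nonzero.

\begin{lemma}\label{lem:green}
Let $(u,v)$ and $(u',v')$ be eigenpairs for the same $n$, with eigenvalues $\lambda$ and $\lambda'$. Put $\mu'=n\lambda'$ and $w=u-v$. Then
\begin{gather}
(\lambda-\overline{\lambda'})\la v,v'\ra=(\mu-\overline{\lambda'})\la u,v'\ra=(\mu-\overline{\mu'})\la u,u'\ra,\label{eq:G1}\\
\im\lambda\,\|v\|^2=\im\mu\,\|u\|^2,\label{eq:G2}\\
\|\nabla w\|^2-\mu\|u\|^2=\lambda\|v\|^2-\mu\la u,v\ra-\lambda\la v,u\ra.\label{eq:G3}
\end{gather}
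In particular, $\im\lambda$ and $\im\mu$ have the same sign or vanish together.
\end{lemma}

\begin{proof}
As $w$ and $w'=u'-v'$ lie in $H^2_0(D)$, we have $\la\Delta w,v'\ra=-\overline{\lambda'}\la w,v'\ra$ and $\la u,\Delta w'\ra=-\mu\la u,w'\ra$. Inserting $\Delta w=\lambda v-\mu u$ and the same formula for $w'$ gives \eqref{eq:G1}. Its diagonal case is \eqref{eq:G2}. Expanding $\|\nabla w\|^2=-\la\Delta w,w\ra$ gives \eqref{eq:G3}.
\end{proof}

\section{Eigenvalue trajectories on an arbitrary open set}\label{sec:gen}

\subsection{An a priori estimate}
The next lemma extends the theorem on accumulation points in \cite{PK} to complex $n$ and arbitrary $D$.

\begin{lemma}\label{lem:apriori}
Let $|n|\ge2$ and let $(u,v)$ be an eigenpair with eigenvalue $\lambda$. Assume that either $\im n\ge0$ and $\im\lambda>0$, or $n<0$ and $\lambda>0$. Then
\begin{equation}\label{eq:apriori}
\|\nabla w\|^2+|\mu|\,\|u\|^2\le10\,|\lambda|\,\|v\|^2 ,
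\end{equation}
and $|n|\,\|u\|^2\le\|v\|^2$ if $\re\mu>0$.

Moreover, let a sequence of eigenpairs satisfy \eqref{eq:apriori}, with $\|v\|=1$, $|n|\to\infty$ and $\lambda$ bounded. Then along a subsequence $\lambda$ tends to a Dirichlet eigenvalue, $v$ tends in $L^2(D)$ to a corresponding eigenfunction $v_0$, and $w\to-v_0$ weakly in $H^1_0(D)$.
\end{lemma}

\begin{proof}
By \eqref{eq:G1}, $|\la u,v\ra|\le2(|n|-1)^{-1}\|v\|^2$. Hence \eqref{eq:G3} gives
\begin{equation}\label{eq:seven}
\bigl|\,\|\nabla w\|^2-\mu\|u\|^2\bigr|\le7|\lambda|\,\|v\|^2 .
\end{equation}
If $\re\mu\le0$, the left side of \eqref{eq:apriori} is at most $\sqrt2$ times that of \eqref{eq:seven}, and we are done. Let $\re\mu>0$. Then $\im\lambda>0$, so $\im\mu>0$ and $0<\arg\lambda\le\arg\mu<\pi/2$. By \eqref{eq:G2},
\[
|n|\,\|u\|^2=\frac{\sin\arg\lambda}{\sin\arg\mu}\,\|v\|^2\le\|v\|^2 ,
\]
and \eqref{eq:apriori} follows from \eqref{eq:seven}.

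For a sequence as in the statement, $u\to0$ in $L^2(D)$ and $w$ is bounded in $H^1_0(D)$. Along a subsequence $\lambda$ converges, and $w$ converges weakly in $H^1_0(D)$ and strongly in $L^2(D)$ to some $-v_0$. Then $v=u-w\to v_0$ and $\|v_0\|=1$, and we pass to the limit in $\Delta v+\lambda v=0$.
\end{proof}

\subsection{The self-adjoint coupling}
For $n<0$ all eigenvalues are real, by \eqref{eq:G2}.

\begin{lemma}\label{lem:sa}
Let $n=-a$ with $a\ge2$. The positive eigenvalues are semisimple. If they are listed with multiplicity as $\ell_1(a)\le\ell_2(a)\le\cdots$, then for each $i$
\[
\ell_i(a)\to\delta_i\quad\text{and}\quad a\bigl(\ell_i(a)-\delta_i\bigr)\to+\infty\quad\text{as}\quad a\to\infty .
\]
\end{lemma}

\begin{proof}
On $\ker L(\lambda,-a)$ we have $\lambda\,\partial_\lambda\mathfrak l_{\lambda,-a}[w]=-\|\Delta w\|^2-a\lambda^2\|w\|^2$, so (F1) gives semisimplicity. For $\lambda>0$,
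\[
\frac{\mathfrak l_{\lambda,-a}[w]}{a\lambda}=\mathfrak t_{a,\lambda}[w]-\lambda\|w\|^2,\qquad
\mathfrak t_{a,\lambda}[w]:=\frac{\|\Delta w\|^2}{a\lambda}+\Bigl(1-\frac1a\Bigr)\|\nabla w\|^2 .
\]
Let $\theta_i(a,\lambda)$ be the $i$-th min-max value of $\mathfrak t_{a,\lambda}[w]/\|w\|^2$ on $H^2_0(D)$. It is positive, continuous and nonincreasing in $\lambda$, and $\ell_i(a)$ is the unique solution of $\theta_i(a,\lambda)=\lambda$. We have $\theta_i(a,\lambda)\ge(1-1/a)\delta_i$. Since $H^2_0(D)$ is dense in $H^1_0(D)$, it follows that $\theta_i(a,\lambda)\to\delta_i$ for every fixed $\lambda$. Hence $\ell_i(a)\to\delta_i$.

Let $\lambda=\ell_i(a)$. In the span of the first $i$ eigenfunctions of $\mathfrak t_{a,\lambda}$ choose $w$ with $\|w\|=1$ orthogonal to the first $i-1$ Dirichlet eigenfunctions. Then $\mathfrak t_{a,\lambda}[w]\le\lambda$ and $\|\nabla w\|^2\ge\delta_i$, so
\[
\lambda^{-1}\|\Delta w\|^2\le a(\lambda-\delta_i)+\delta_i .
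\]
Suppose that the right side is bounded along a sequence $a\to\infty$. Then $w$ has a weak limit point $w_0$ in $H^2_0(D)$. It satisfies $\|w_0\|=1$ and $\|\nabla w_0\|^2\le\delta_i$, and it is orthogonal to the first $i-1$ Dirichlet eigenfunctions. So $w_0$ is a Dirichlet eigenfunction, contrary to \eqref{eq:noH2}.
\end{proof}

\subsection{Continuation to the indefinite coupling}

\begin{theorem}\label{thm:cluster}
There are $N\ge2$ and a continuous family $\Sigma(n)$ of unordered $m$-tuples of eigenvalues of $L(\cdot,n)$, defined on $\Pi=\{n:|n|>N,\ \im n\ge0\}$, with the following properties.
\begin{enumerate}
\item[(a)] The members of $\Sigma(n)$ lie in $\cO\cap\overline{\C_+}$ and tend to $\lambda_0$ as $|n|\to\infty$. Their symmetric polynomials are holomorphic in the interior of $\Pi$.
\item[(b)] For $a>N$ the members of $\Sigma(-a)$ are the $\ell_i(a)$ with $\delta_i=\lambda_0$.
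\item[(c)] The non-real members of $\Sigma(n)$ are exactly the eigenvalues in $\cO\cap\C_+$, with multiplicity.
\item[(d)] Each member satisfies $\im\mu\ge0$ and has an eigenpair for which \eqref{eq:apriori} holds, together with $n\|u\|^2\le\|v\|^2$ if $n>0$.
\item[(e)] There is a discrete set $Z\subset(N,\infty)$ such that for $n_0\in(N,\infty)\setminus Z$ the following holds. Near each member of $\Sigma(n_0)$, and for complex $n$ near $n_0$, there is only one distinct eigenvalue, and it is holomorphic in $n$. The non-real members of $\Sigma(n_0)$ are semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Let $\cO'$ be the closed disc concentric with $\cO$ and of half its radius. By Lemmas~\ref{lem:apriori} and~\ref{lem:sa} we can choose $N$ with two properties. For $|n|>N$, every eigenvalue in $\overline\cO$ to which Lemma~\ref{lem:apriori} applies lies in $\cO'$. For $a>N$, we have $\ell_i(a)\in\cO$ exactly when $\delta_i=\lambda_0$.

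On $\Omega=\{|n|>N\}\setminus(N,\infty)$ define $\Sigma(n)$ as the list of eigenvalues
\[
\text{in }\cO\cap\C_+\text{ if }\im n>0,\qquad\text{in }\cO\text{ if }\re n<0,\qquad\text{in }\cO\setminus\overline{\C_+}\text{ if }\im n<0 .
\]
These rules agree. Indeed, if $\re n<0<\im n$, $\lambda\in\overline\cO$ and $\im\lambda\le0$, then $\im\mu>0$, so $\lambda$ is not an eigenvalue by Lemma~\ref{lem:green}. The case $\im n<0$ follows by conjugation. By the same lemma there are no real eigenvalues for non-real $n$. So in each of the three cases the boundary of the region is free of eigenvalues. By (F2), and since $\Omega$ is connected, $\Sigma(n)$ has $m$ members and their symmetric polynomials are holomorphic on $\Omega$.

{\bf 2.} Let $n_0>N$. The set of limit points of $\Sigma(n)$ as $n\to n_0$ in $\C_+$ is connected, being a decreasing intersection of compact connected sets. It consists of $m$-tuples of eigenvalues of $L(\cdot,n_0)$ in $\cO'$, and there are only finitely many of these. Hence the limit exists, and we call it $\Sigma(n_0)$. This extension is continuous on $\Pi$.

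Statement (c) for $n_0$ follows from (F2), applied to small circles in $\C_+$. As $L-I$ is compact, normalized null vectors of $L(\lambda,n)$ have a subsequence converging in $H^2_0(D)$ when $(\lambda,n)$ converges. So (d) follows from Lemmas~\ref{lem:green} and~\ref{lem:apriori}. Then (d) and Lemma~\ref{lem:apriori} give the convergence in (a).

{\bf 3.} The first part of (e) follows from (F2) and (F3), applied near each point of $(N,\infty)$ to a circle surrounding $\cO$. For the second part, let $P(z,n)$ be the monic polynomial whose roots are the distinct members of $\Sigma(n)$. It is holomorphic on $\Omega\setminus Z'$, where $Z'$ is discrete. The integrals
\[
\oint z^kP(z,n)L(z,n)^{-1}dz,\qquad k\ge0,
\]
over the boundaries of the regions in Step~1 are holomorphic on $\Omega\setminus Z'$. They vanish for $n<0$ by Lemma~\ref{lem:sa}, hence identically. So all members of $\Sigma(n)$ are semisimple for $n\in\Omega\setminus Z'$.

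Now let $n_0\in(N,\infty)\setminus Z$ and let $\lambda(n)$ continue a non-real member of $\Sigma(n_0)$. The integrals of $z^k(z-\lambda(n))L(z,n)^{-1}$ over a small circle about $\lambda(n_0)$ vanish for $n\in\C_+\setminus Z'$ near $n_0$. By continuity they vanish at $n_0$, so $\lambda(n_0)$ is semisimple.
\end{proof}

By (F3) we may enumerate $\Sigma(n)$, $n>N$, by continuous functions $\lambda_1,\dots,\lambda_m$. This proves (Co). The next theorem completes the proof of Theorem~A(a).

\begin{theorem}\label{thm:disp}
As $a\to\infty$,
\begin{equation}\label{eq:disp}
\frac1\pi\int_N^\infty\sum_{j=1}^m\frac{\im\lambda_j(n)}{n+a}\,dn=\sum_{i:\,\delta_i=\lambda_0}\bigl(\ell_i(a)-\lambda_0\bigr)+O(1/a).
\end{equation}
Consequently $\int_N^\infty\sum_j\im\lambda_j(n)\,dn=\infty$.
\end{theorem}

\begin{proof}
The function $\tau(n)=\sum_{\lambda\in\Sigma(n)}(\lambda-\lambda_0)$ is bounded and holomorphic on $\Omega$ and continuous up to both sides of the slit. It satisfies $\tau(\overline n)=\overline{\tau(n)}$ and tends to $0$ at infinity. Apply Cauchy's formula at the point $-a$ in the slit annulus $2N<|n|<X$ and let $X\to\infty$. The outer circle contributes $o(1)$ and the inner circle $O(1/a)$. The slit gives the left side of \eqref{eq:disp}, apart from the integral over $(N,2N)$, which is $O(1/a)$. This proves \eqref{eq:disp}. Now multiply by $a$ and use Lemma~\ref{lem:sa} and $\im\lambda_j\ge0$.
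\end{proof}

\section{Non-reality of the trajectories}\label{sec:nr}

\subsection{Star-shaped sets}
The proof below uses the monotonicity of $H^2_0(D)$ in $D$, which was applied to real eigenvalues in \cite{CGH}.

\begin{theorem}\label{thm:star}
Assume that $sD\subset D$ for $0<s\le1$. Then $\Sigma(n)$ has no real member for $n\in(N,\infty)\setminus Z$.
\end{theorem}

\begin{proof}
For $\lambda>0$ and $n>1$ let $\iota(\lambda,n)<\infty$ be the number of negative squares of $\mathfrak l_{\lambda,n}$. If $s\ge1$ and $w\in H^2_0(D)$ is extended by zero, then $w(s\,\cdot)\in H^2_0(D)$ and $\mathfrak l_{s^2\lambda,n}[w(s\,\cdot)]=s^{4-d}\,\mathfrak l_{\lambda,n}[w]$. So $\iota$ is nondecreasing in $\lambda$. By \eqref{eq:noH2}, for $w\neq0$ the expression
\[
\frac{\mathfrak l_{\lambda,n}[w]}{(n-1)\lambda}=\frac{\|(\Delta+\lambda)w\|^2}{(n-1)\lambda}+\la(\Delta+\lambda)w,w\ra
\]
is strictly decreasing in $n$. So $\iota$ is nondecreasing in $n$, and $\iota(\lambda,n')\ge\iota(\lambda,n)+1$ if $n'>n$ and $\lambda$ is an eigenvalue of $L(\cdot,n)$.

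Suppose that $\Sigma(n_0)$ has a real member for some $n_0\in(N,\infty)\setminus Z$, and let $\lambda(n)$ be its continuation from Theorem~\ref{thm:cluster}(e). By uniqueness and conjugation symmetry, $\lambda(n)$ is real for real $n$. For $n\in\C_+$ near $n_0$ it belongs to $\Sigma(n)$, so $\im\lambda(n)>0$. Hence $\lambda(n)$ is nondecreasing on an interval $[n_0,n_*]$. For $n<n'$ in this interval,
\[
\iota(\lambda(n'),n')\ge\iota(\lambda(n),n')\ge\iota(\lambda(n),n)+1 .
\]
Taking arbitrarily many intermediate points gives $\iota(\lambda(n_*),n_*)=\infty$, a contradiction.
\end{proof}

\subsection{Smooth domains: asymptotics in the mean}
In this subsection and the next, $D$ is connected and has $C^\infty$ boundary. By elliptic regularity for the fourth order Dirichlet problem, eigenpairs are smooth on $\overline D$. In a collar of $\partial D$ we use the coordinates $(r,x')\in[0,r_0]\times\partial D$, where $r$ is the distance to $\partial D$ and $x'$ is the nearest boundary point. There $dx=J\,dr\,dS$ with $J(0,x')=1$, and
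\begin{equation}\label{eq:collar}
J^{1/2}\Delta J^{-1/2}=\partial_r^2-Q_1(r).
\end{equation}
Here $Q_1(r)$ is a smooth family of real symmetric second order differential operators in $L^2(\partial D)$. Its principal symbol $q(r,x',\xi')$ equals $|\xi'|^2$ at $r=0$.

\begin{lemma}\label{lem:trace}
Let $n\in\Pi$ and $\lambda\in\Sigma(n)$, and let $(u,v)$ be as in Theorem~{\rm\ref{thm:cluster}(d)}, with $\|v\|=1$. Put $f=v|_{\partial D}$ and $\kappa=\sqrt\mu$, $0\le\arg\kappa\le\pi/2$. Then
\begin{gather}
(\lambda-\lambda_0)\la v,v'\ra=\la f,\partial_\nu v'\ra_\partial,\qquad v'\in\cE,\label{eq:T1}\\
\|i\kappa f+\partial_\nu v\|_{H^{-2}(\partial D)}\le C|\kappa|\,\|u\| .\label{eq:T2}
\end{gather}
Both $\partial_\nu v$ and $\kappa f$ are bounded in $H^{-2}(\partial D)$, uniformly in $n$. If $|n|\to\infty$ and $v\to v_0$ in $L^2(D)$, then $\partial_\nu v\to\partial_\nu v_0$ in $H^{-2}(\partial D)$.
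\end{lemma}

\begin{proof}
Identity \eqref{eq:T1} is Green's formula. Let $\chi\in C_c^\infty[0,r_0)$ equal $1$ near $0$, let $\psi\in C^\infty(\partial D)$, and put $\phi=\chi(r)\psi(x')e^{i\kappa r}$. Then $\|(\Delta+\mu)\phi\|\le C|\kappa|\,\|\psi\|_{H^2}$. Since $u$ and $v$ have the same Cauchy data, Green's formula gives
\[
\int_Du\,(\Delta+\mu)\phi\,dx=-\int_{\partial D}\psi\,(i\kappa f+\partial_\nu v)\,dS .
\]
This proves \eqref{eq:T2}. The remaining claims hold because $|\kappa|\,\|u\|$ is bounded by \eqref{eq:apriori} and because $\|\partial_\nu\phi\|_{H^{-3/2}}\le C(\|\phi\|+\|\Delta\phi\|)$ for all $\phi\in C^\infty(\overline D)$.
\end{proof}

For $n\in\Pi$, with $0\le\arg\sqrt n\le\pi/2$, let $\widehat\Sigma(n)$ be the $m$-tuple of the numbers
\[
\zeta=-i\sqrt{n\lambda_0}\,(\lambda-\lambda_0),\qquad\lambda\in\Sigma(n).
\]
Its behaviour for $n\to-\infty$ is a boundary layer effect of a classical kind; cf.\ \cite{VL}.

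\begin{theorem}\label{thm:mean}
The family $\widehat\Sigma$ is bounded on $\Pi$ and tends to $(\gamma_1,\dots,\gamma_m)$ as $n\to-\infty$. Statement {\rm(i)} of Theorem~{\rm B} holds.
\end{theorem}

\begin{proof}
Every sequence of eigenpairs as in Lemma~\ref{lem:trace} with $|n|\to\infty$ has a subsequence with $v\to v_0\in\cE$. Along it $\kappa(\lambda-\lambda_0)$ is bounded, by \eqref{eq:T1} with $v'=v_0$. Hence $\widehat\Sigma$ is bounded.

Let $n=-a\to-\infty$. By Lemma~\ref{lem:sa} and \eqref{eq:G1} we can choose eigenpairs $(u_j,v_j)$ for the $m$ members which are orthogonal with respect to \eqref{eq:ip} and satisfy $\|v_j\|=1$. Pass to a subsequence along which $v_j\to v_{j,0}\in\cE$ and the corresponding numbers $\zeta_j$ converge, say to $\zeta_{j,0}$. By \eqref{eq:G1}, $\la u_j,v_j\ra=0$. So \eqref{eq:G3}, for the member $\lambda$ in question, reads
\[
\|\nabla w_j\|^2+a\lambda\|u_j\|^2=\lambda .
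\]
Since $\liminf\|\nabla w_j\|^2\ge\|\nabla v_{j,0}\|^2=\lambda_0$, we get $a\|u_j\|^2\to0$. Therefore the $v_{j,0}$ form an orthonormal basis of $\cE$, and \eqref{eq:T1} and \eqref{eq:T2} give
\[
\zeta_{j,0}\la v_{j,0},v'\ra=\la\partial_\nu v_{j,0},\partial_\nu v'\ra_\partial,\qquad v'\in\cE .
\]
Thus the $\zeta_{j,0}$ are the $\gamma_j$, which are positive by \eqref{eq:noH2}.

It follows that the right side of \eqref{eq:disp} is asymptotic to $(a\lambda_0)^{-1/2}\sum_j\gamma_j$. We apply Karamata's Tauberian theorem for the Stieltjes transform \cite[Theorem~1.7.4]{BGT}: if $p\ge0$ and $\int_0^\infty p(t)(t+a)^{-1}dt\sim\pi c\,a^{-1/2}$, then $\int_0^Xp(t)\,dt\sim2c\sqrt X$. This gives Theorem~B(i).
\end{proof}

\subsection{Normal rays which do not return}
We use semiclassical measures \cite[Chapter~5]{Zw}. Their reflection at a boundary was studied, for local boundary conditions, in \cite{GL,Mi}; we prove the version that we need. The recurrence argument in Step~4 below is similar to one used by Canzani and Galkowski \cite{CG} for averages of eigenfunctions over submanifolds.

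\begin{theorem}\label{thm:rays}
For each $j$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\sqrt{n\lambda_0}\,\im\lambda_j(n)\ \ge\ \min_{v_0\in\cE,\ \|v_0\|=1}\ \int_G|\partial_\nu v_0|^2dS .
\end{equation}
The right side is positive if $G$ has positive measure. If $G$ has full measure, then \eqref{eq:golden} holds.
\end{theorem}

\begin{proof}
Take a sequence $n\to+\infty$, members $\lambda\in\Sigma(n)$ and eigenpairs as in Lemma~\ref{lem:trace}. Put
\[
h=(n\lambda_0)^{-1/2},\qquad U=u/h,\qquad F=f/h,\qquad\omega_h=\frac{\lambda-\lambda_0}{h\lambda_0}.
\]
Then $\|U\|^2\le\lambda_0$ and $(h^2\Delta+1+h\omega_h)U=0$. The numbers $\omega_h$ are bounded by Theorem~\ref{thm:mean}. Passing to a subsequence, we may assume that $v\to v_0$, that $\omega_h\to\omega$, that $F\to F_0$ weakly in $H^{-2}(\partial D)$, and that $U$ has a semiclassical measure $\sigma$ on $T^*D$. Write $g=\partial_\nu v_0$ and $\eta=\im\omega\ge0$.

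{\bf 1.} \emph{Transport.} The measure $\sigma$ has mass at most $\lambda_0$ and is carried by $\{|\xi|=1\}$. Commuting the equation with a semiclassical operator supported in $D$ gives $\xi\cdot\partial_x\sigma=-\eta\sigma$.

Let $\cB=\{(x',\xi')\in T^*\partial D:|\xi'|<1\}$ and $\cB^\circ=\cB\cap\{\xi'\ne0\}$. Each $\rho=(x',\xi')\in\cB$ determines a unit speed chord of $D$ leaving $x'$, and one arriving at $x'$, with tangential momentum $\xi'$. By the transport equation there are Radon measures $\sigma_\pm$ on $\cB$ such that
\begin{equation}\label{eq:flux}
\sigma=e^{-\eta t}dt\,d\sigma_+(\rho)\ \text{ on leaving chords},\qquad
\sigma=e^{\eta t}dt\,d\sigma_-(\rho)\ \text{ on arriving chords},
\end{equation}
where $t$ is the distance to $x'$.

{\bf 2.} \emph{Normal incidence.} Let $\wU=J^{1/2}U$ and $y(r)=\int_{\partial D}\wU(r)\psi\,dS$, where $\psi$ is smooth. By \eqref{eq:collar}, the norm of $y''+\kappa^2y$ in $L^2(0,r_0)$ is at most $C\|\psi\|_{H^2}$. Also $\kappa=h^{-1}+\omega_h/2+O(h)$. Hence, uniformly in $r$,
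\[
y(r)=y(0)\cos\kappa r+y'(0)\kappa^{-1}\sin\kappa r+O(h)\|\psi\|_{H^2}.
\]
The initial values are given by
\begin{equation}\label{eq:init}
\wU(0)=F,\qquad h\partial_r\wU(0)=-\partial_\nu v+\tfrac h2(\partial_rJ)F .
\end{equation}
By Lemma~\ref{lem:trace}, $\wU(r)$ is therefore bounded in $H^{-2}(\partial D)$ uniformly in $r$, and
\[
e^{\mp ir/h}\,\wU\to a_\pm(x')e^{\pm i\omega r/2}\quad\text{weakly in }L^2,\qquad a_\pm:=\tfrac12(F_0\pm ig).
\]
In particular $a_\pm\in L^2(\partial D)$.

In general, if $\varphi$ is real and smooth and $e^{-i\varphi/h}U\to b$ weakly, then $\sigma\ge|b|^2dx\otimes\delta(\xi-\nabla\varphi)$. Indeed, the semiclassical cross terms of $be^{i\varphi/h}$ and $U-be^{i\varphi/h}$ tend to zero. Taking $\varphi=\pm r$ and comparing with \eqref{eq:flux}, we obtain
\begin{equation}\label{eq:normal}
\sigma_\pm(E\times\{0\})\ge\int_E|a_\pm|^2dS\quad\text{for all Borel sets }E\subset\partial D .
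\end{equation}

{\bf 3.} \emph{Oblique incidence.} We show that $\sigma_+=\sigma_-$ on $\cB^\circ$. Call a semiclassical pseudodifferential operator $A$ of order zero on $\partial D$ \emph{admissible} if its microsupport is a compact subset of $\cB^\circ$. Choose $r_1,c>0$ so that $q\le1-2c$ near this set for $r\le r_1$. Put $Q=h^2Q_1$ and $Y=A\wU$, and let primes denote $r$-derivatives. Then
\[
h^2Y''+(1-Q)Y=hR,\qquad R:=h^{-1}[A,Q]\wU-\omega_hY .
\]
The functions $Y$, $QY$, $Q'Y$ and $R$ are bounded in $L^2((0,r_1)\times\partial D)$. Hence so is $h^2Y''$ and, by interpolation, $hY'$. The function
\[
e(r)=\|hY'\|_\partial^2+\la(1-Q)Y,Y\ra_\partial
\]
has the derivative $2\re\la R,hY'\ra_\partial-\la Q'Y,Y\ra_\partial$. So $e$ and $e'$ are bounded in $L^1(0,r_1)$, and $e$ is uniformly bounded. By the $H^{-2}$ bound of Step~2, $\|QY\|_\partial\le(1-c)\|Y\|_\partial+O(h^\infty)$. We conclude that, for every admissible $A$,
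\begin{equation}\label{eq:hidden}
\sup_{0\le r\le r_1}\|A\wU(r)\|_\partial\le C_A,\qquad\text{in particular}\quad\|AF\|_\partial\le C_A .
\end{equation}
The flux $\Phi(r)=\im\la hY',Y\ra_\partial$ satisfies $\Phi'=\im\la R,Y\ra_\partial$. By \eqref{eq:hidden},
\begin{equation}\label{eq:holder}
|\Phi(r)-\Phi(0)|\le C\sqrt r .
\end{equation}

To estimate $\Phi(0)$ we use the other half of the coupling. Let $v_1$ be $v$ minus the harmonic extension of $f$. It vanishes on $\partial D$ and $\Delta v_1=-\lambda v$, so it is bounded in $H^2(D)$. We have $\partial_\nu v=h\cN F+\partial_\nu v_1$, where $\cN$ is the harmonic Dirichlet-to-Neumann map. This map is a self-adjoint classical pseudodifferential operator of order one \cite[Chapter~7, \S11]{Ta}.

The microsupport of $A$ avoids $\xi'=0$. So $A$ has norm $O(h^{1/2})$ from $H^{1/2}(\partial D)$ to $L^2(\partial D)$, and $[A,\cN]$ is admissible. Now \eqref{eq:init} and \eqref{eq:hidden} give
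\[
hY'(0)=-h\cN Y(0)+O(h^{1/2})\quad\text{in }L^2(\partial D).
\]
As $\cN$ is self-adjoint, $\Phi(0)=O(h^{1/2})$.

Let $A$ have the real principal symbol $b\in C_c^\infty(\cB^\circ)$, and let $\vartheta\in C_c^\infty(0,1)$ have integral one. Multiply \eqref{eq:holder} by $\varepsilon^{-1}|\vartheta(r/\varepsilon)|$, integrate, and let $h\to0$. (Tangential operators may be tested against $\sigma$ here, since in the interior $U$ is microlocalized at $|\xi|=1$.) We get
\[
\Bigl|\int\varepsilon^{-1}\vartheta(r/\varepsilon)\,\xi_r\,b(x',\xi')^2\,d\sigma\Bigr|\le C\sqrt\varepsilon ,
\]
where $\xi_r$ is dual to $r$. Along a chord $|dr|=|\xi_r|\,dt$. So by \eqref{eq:flux} the integral tends to $\int b^2d\sigma_+-\int b^2d\sigma_-$ as $\varepsilon\to0$. Since $b$ is arbitrary, the claim follows.

{\bf 4.} \emph{Recurrence.} Let $G_0=G\times\{0\}$; this is a Borel set. All reflections of a trajectory starting in $G_0$ take place in $\cB^\circ$. The map which sends $(x',t)\in G\times(0,\infty)$ to the position and direction at time $t$ is injective, because $x'$ and $t$ are recovered by going back to the most recent normal incidence. By \eqref{eq:flux} and Step~3, on the image of this map $\sigma$ equals $e^{-\eta t}dt\,d\sigma_+$. On the same trajectories with reversed direction it equals $e^{\eta t}dt\,d\sigma_-$. Since $\sigma$ has mass at most $\lambda_0$ and $\eta\ge0$,
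\[
\sigma_-(G_0)=0,\qquad\sigma_+(G_0)\le\eta\lambda_0 .
\]
By \eqref{eq:normal}, $a_-=0$ almost everywhere on $G$. Hence
\[
F_0=a_+=ig\quad\text{a.e.\ on }G,\qquad\int_G|g|^2dS\le\eta\lambda_0=\lim\sqrt{n\lambda_0}\,\im\lambda .
\]
The original sequence was arbitrary, so \eqref{eq:lower} is proved.

Suppose that a function harmonic in a smooth domain vanishes on an open part of the boundary, and that its normal derivative vanishes on a subset of this part of positive measure. Then it is zero \cite{AE}. Applying this locally to $e^{\sqrt{\lambda_0}\,s}v_0(x)$ in $D\times\R$, we see that $\partial_\nu v_0\ne0$ almost everywhere for every nonzero $v_0\in\cE$. So the minimum in \eqref{eq:lower} is positive if $G$ has positive measure.

{\bf 5.} Let $G$ have full measure. Then $F_0=ig$, and \eqref{eq:T1} gives
\[
-i\lambda_0\omega\la v_0,v'\ra=\la\partial_\nu v_0,\partial_\nu v'\ra_\partial,\qquad v'\in\cE .
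\]
So every limit point of members of $\widehat\Sigma(n)$, $n\to+\infty$, is one of the $\gamma_j$. The limit set of the bounded continuous family $\widehat\Sigma(n)$ is connected and finite. Hence $\widehat\Sigma(n)$ converges as $n\to+\infty$.

It remains to identify the multiplicities. The symmetric polynomials of $\widehat\Sigma$ are bounded and continuous on $\Pi$ and holomorphic in its interior. By Lindel\"of's theorem \cite[\S5.64]{Ti}, if such a function has limits along both boundary rays, then they are equal. By Theorem~\ref{thm:mean}, $\widehat\Sigma(n)\to(\gamma_1,\dots,\gamma_m)$ as $n\to+\infty$. This is \eqref{eq:golden}.
\end{proof}

\begin{remark}
For the disc $G$ is empty, and by \cite{PK} the trajectories return to $\lambda_0$ for an unbounded sequence of values of $n$. So the exceptional set in Theorem~A(b) can be infinite, and the hypothesis of Theorem~B(ii) cannot be omitted.
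\end{remark}

\subsection{A counterexample}

\begin{example}\label{ex:shell}
Let $D=\{x\in\R^d:1<|x|<1+T\}$. Let $S$ be a spherical harmonic of degree $l\ge1$. For functions $|x|^{(1-d)/2}y(|x|)S(x/|x|)$ the Helmholtz equation becomes
\[
-y''+Vy=\lambda y\quad\text{on }(1,1+T),\qquad V(s)=\frac c{s^2},\qquad c=\Bigl(l+\frac{d-2}2\Bigr)^2-\frac14>0 .
\]
Every Dirichlet eigenvalue $\lambda_0$ of $D$ with a non-radial eigenfunction is a Dirichlet eigenvalue of such an equation. Let $y_0$ be its real normalized eigenfunction and let $g=(g_1,g_2)^\top=(-y_0'(1),y_0'(1+T))^\top$. We show that (Nr) fails for $\lambda_0$.

The function $e=(y_0')^2+(\lambda_0-V)y_0^2$ satisfies $e'=-V'y_0^2$ and $\int e=2\int(\lambda_0-V)y_0^2$. Integrating $e'$ and $((s-1)e)'$, we find
\begin{equation}\label{eq:shell}
Tg_1^2<Tg_2^2=2\lambda_0-2c\int_1^{1+T}s^{-3}y_0^2\,ds<2\lambda_0 .
\end{equation}

Let $M(\lambda)$ be the $2\times2$ Weyl function, which maps the boundary values of a solution to its outer derivatives. Then $M(\lambda)=(\lambda-\lambda_0)^{-1}gg^\top+M_0(\lambda)$ with $M_0$ holomorphic near $\lambda_0$. A number $\lambda\ne\lambda_0$ close to $\lambda_0$ is an eigenvalue of $L(\cdot,n)$ if $M(\mu)-M(\lambda)$ is singular. This is so if
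\begin{equation}\label{eq:secular}
\lambda-\lambda_0=g^\top\bigl(M(\mu)-M_0(\lambda)\bigr)^{-1}g .
\end{equation}
Let $\re\kappa\to\infty$ with $\im\kappa$ bounded and $\sin\kappa T$ bounded away from zero. By the standard asymptotics of solutions,
\[
M(\kappa^2)=\frac\kappa{\sin\kappa T}\begin{pmatrix}\cos\kappa T&-1\\-1&\cos\kappa T\end{pmatrix}+O(1).
\]
So for $\mu=\kappa^2$ the right side of \eqref{eq:secular} equals $\kappa^{-1}\varphi(\kappa)+O(\kappa^{-2})$, where
\[
\varphi(\kappa)=\tfrac12(g_1-g_2)^2\tan\tfrac{\kappa T}2-\tfrac12(g_1+g_2)^2\cot\tfrac{\kappa T}2 .
\]
By \eqref{eq:shell} both coefficients are nonzero. Hence $\varphi'$ attains its minimum over $\R$ at a point $s_*$ with $\sin s_*T\ne0$, and
\[
0<\varphi'(s_*)=\tfrac T4\bigl(|g_1-g_2|+|g_1+g_2|\bigr)^2=Tg_2^2<2\lambda_0 .
\]

Put $z_*=\varphi(s_*)/(2\lambda_0)$. For a large integer $k$ introduce the variables $t$ and $z$ by
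\[
\kappa_0:=\sqrt{n\lambda_0}=s_*-z_*+2\pi k/T+t,\qquad\kappa=\kappa_0+z,\qquad\lambda=\lambda_0(1+z/\kappa_0)^2 .
\]
Multiply \eqref{eq:secular} by $\kappa$ and let $k\to\infty$. Both sides converge uniformly in a complex neighbourhood of $(z,t)=(z_*,0)$, and the limit equation is
\[
2\lambda_0z=\varphi(s_*+z-z_*+t).
\]
It has a simple root $z(t)$ with $z(0)=z_*$ and $z'(0)=\varphi'(s_*)/(2\lambda_0-\varphi'(s_*))>0$. By Rouch\'e's theorem there is $t_0>0$ such that for large $k$ equation \eqref{eq:secular} has a holomorphic solution $z_k(t)$, $|t|<t_0$, which converges to $z(t)$. For real $t$ it is real and, if $t_0$ is small, its derivative is bounded below by a positive constant.

The corresponding eigenvalue $\lambda(n)$ lies in $\cO$, and for real $t$ and large $k$ it is real with $\lambda'(n)>0$. It therefore enters $\C_+$ when $n$ does. By Theorem~\ref{thm:cluster}(c) and continuity, it is a member of $\Sigma(n)$. Thus $\Sigma(n)$ has a real member whenever $\sqrt{n\lambda_0}$ is large and lies within $t_0$ of $s_*-z_*+(2\pi/T)\mathbb Z$. This proves Theorem~A(c).
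\end{example}

\appendix

\section{Some results on billiard trajectories}

This appendix proves the last assertion of Theorem~B. The first lemma is a special case of results of Melrose and Sj\"ostrand \cite{MS}; we include a short proof. The use of multijet transversality for reflecting rays follows Petkov and Stoyanov \cite{PeSt}.

\begin{lemma}\label{lem:acc}
Let $D$ be a smooth bounded domain. If no straight line has contact of infinite order with $\partial D$, then transversal reflections cannot accumulate in finite time.
\end{lemma}

\begin{proof}
Put $\rho=(x',\xi')$ in the collar. Between reflections, $\ddot r=k(r,\rho):=-\frac12\partial_rq$ and $\dot\rho$ is a smooth function of $(r,\rho)$. At a reflection $r=0$, $\dot r$ changes sign and $\rho$ is continuous.

Suppose that the reflection times increase to $t_\infty<\infty$, and use $s=t_\infty-t$ as the variable. The functions $r$, $\rho$ and $|r'|$ are Lipschitz, and $r'$ vanishes somewhere on each chord. So $r$ and $r'$ tend to $0$ and $\rho$ has a limit as $s\downarrow0$. Let $\rho_0(s)$ be the geodesic of $\partial D$ with this initial value. Up to sign, $k_0(s)=k(0,\rho_0(s))$ is its curvature in $\R^d$. By assumption, $k_0(s)=cs^j+O(s^{j+1})$ with $c\ne0$ and $j\ge0$.

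Let $R(s)=\max_{[0,s]}r$ and $k(s)=k(r(s),\rho(s))$. Gronwall's inequality gives $|\rho-\rho_0|\le CsR$, so $k=k_0+O(R)$. Since $|r'|\le\int_0^s|k|$, we get $R\le C(s^{j+2}+s^2R)$. Hence $R=O(s^{j+2})$ and $r'=O(s^{j+1})$. It follows that $k=k_0+O(s^{j+2})$ and $k'=k_0'+O(s^{j+1})$. So for small $s$ the function $k$ has the sign of $c$, and $k'/k\ge-C$.

If $c>0$, then $r$ is convex on each chord, positive inside it and zero at its ends. This is impossible. If $c<0$, then $W=r-(r')^2/(2k)$ is continuous and nonnegative, $W(0+)=0$, and $W'=(r')^2k'/(2k^2)\le CW$ between reflections. Hence $W=0$, which is impossible as well.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $D_0$ be a smooth bounded domain. For a residual set of embeddings $\partial D_0\to\R^d$ in a $C^\infty$ neighbourhood of the inclusion, the set $G$ of the enclosed domain has full measure.
\end{proposition}

\begin{proof}
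Contact of order $2d-1$ with a given tangent line imposes $2d-2$ independent conditions on the jet of a hypersurface. The direction of the line has $d-2$ parameters. So the jets admitting such a line form a semialgebraic set of codimension at least $d$. By Thom's transversality theorem a generic embedding avoids it, and Lemma~\ref{lem:acc} applies.

Let $p\ge1$ and consider distinct points $x_0,\dots,x_p$ with hyperplanes $T_0,\dots,T_p$ through them. Let $e_{ij}$ be the unit vector from $x_i$ towards $x_j$. Write $\mathrm R(i;j,k)$ for the condition that $e_{ij}+e_{ik}$ is nonzero and orthogonal to $T_i$. Impose $e_{01}\perp T_0$ and $\mathrm R(i;i-1,i+1)$ for $0<i<p$, together with one of the conditions
\begin{equation}\label{eq:bad}
e_{p,p-1}\parallel T_p,\qquad\mathrm R(p;p-1,k)\quad(0\le k<p).
\end{equation}
For fixed points $x_i$, these conditions determine $T_0,\dots,T_{p-1}$ and confine $T_p$ to a submanifold of positive codimension. So each choice in \eqref{eq:bad} defines a submanifold of codimension at least $p(d-1)+1$ in the space of $(p+1)$-fold $1$-jets.

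By the multijet transversality theorem \cite[Chapter~II, Theorem~4.13]{GG}, the multijet maps of a residual set of embeddings are transversal to all these countably many submanifolds. For such an embedding, the tuples of boundary points satisfying the conditions form countably many manifolds of dimension at most $d-2$. Their first points $x_0$ form a null set.

Let $x_0$ lie outside this set, and let $x_1,x_2,\dots$ be the successive boundary points of its normal trajectory. Suppose that $x_0,\dots,x_p$ are distinct and that the reflections at $x_1,\dots,x_{p-1}$ are transversal. All conditions in \eqref{eq:bad} fail, so the reflection at $x_p$ is transversal and $x_{p+1}\notin\{x_0,\dots,x_p\}$. In particular $x_{p+1}\ne x_{p-1}$, so the incidence at $x_p$ is not normal. By induction and Lemma~\ref{lem:acc}, $x_0\in G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} V.~Adolfsson, L.~Escauriaza, $C^{1,\alpha}$ domains and unique continuation at the boundary, Comm. Pure Appl. Math. 50 (1997) 935--969.

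\bibitem{BGT} N.H.~Bingham, C.M.~Goldie, J.L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.

\bibitem{CGH} F.~Cakoni, D.~Gintides, H.~Haddar, The existence of an infinite discrete set of transmission eigenvalues, SIAM J. Math. Anal. 42 (2010) 237--255.

\bibitem{CV} F.~Cakoni, M.S.~Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.

\bibitem{CG} Y.~Canzani, J.~Galkowski, On the growth of eigenfunction averages: microlocalization and geometry, Duke Math. J. 168 (2019) 2991--3055.

\bibitem{CDT} B.~\'Curgus, V.~Derkach, C.~Trunk, Indefinite Sturm--Liouville operators in polar form, Integral Equations Operator Theory 96 (2024), Paper~2; arXiv:2101.00104.

\bibitem{GL} P.~G\'erard, \'E.~Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, Duke Math. J. 71 (1993) 559--607.

\bibitem{GS} I.C.~Gohberg, E.I.~Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. 13 (1971) 603--625.

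\bibitem{GG} M.~Golubitsky, V.~Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ki} A.~Kirsch, The denseness of the far field patterns for the transmission problem, IMA J. Appl. Math. 37 (1986) 213--225.

\bibitem{LV} E.~Lakshtanov, B.~Vainberg, Sharp Weyl law for signed counting function of positive interior transmission eigenvalues, SIAM J. Math. Anal. 47 (2015); arXiv:1401.6213.

\bibitem{LC} Y.-J.~Leung, D.~Colton, Complex transmission eigenvalues for spherically stratified media, Inverse Problems 28 (2012) 075005.

\bibitem{MS} R.B.~Melrose, J.~Sj\"ostrand, Singularities of boundary value problems.~I, Comm. Pure Appl. Math. 31 (1978) 593--617.

\bibitem{Mi} L.~Miller, Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary, J. Math. Pures Appl. 79 (2000) 227--269.

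\bibitem{PS} L.~P\"aiv\"arinta, J.~Sylvester, Transmission eigenvalues, SIAM J. Math. Anal. 40 (2008) 738--753.

\bibitem{PeSt} V.~Petkov, L.~Stoyanov, \emph{Geometry of Reflecting Rays and Inverse Spectral Problems}, Wiley, 1992.

\bibitem{PK} L.~Pieronek, A.~Kleefeld, On trajectories of complex-valued interior transmission eigenvalues, Inverse Probl. Imaging 18 (2024); arXiv:2205.11596.

\bibitem{PBPK} D.~Pradovera, A.~Borghi, L.~Pieronek, A.~Kleefeld, Bifurcations in interior transmission eigenvalues: theory and computation, arXiv:2511.11016.

\bibitem{RS} B.P.~Rynne, B.D.~Sleeman, The interior transmission problem and inverse scattering from inhomogeneous media, SIAM J. Math. Anal. 22 (1991) 1755--1762.

\bibitem{Ta} M.E.~Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.

\bibitem{Ti} E.C.~Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

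\bibitem{VL} M.I.~Vishik, L.A.~Lyusternik, Regular degeneration and boundary layer for linear differential equations with small parameter, Uspekhi Mat. Nauk 12 (1957), no.~5, 3--122.

\bibitem{YS} V.A.~Yakubovich, V.M.~Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
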